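\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
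\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{On Gonality and Clifford Index of Integral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14H20, 14H51}
\keywords{non-Gorenstein curve, gonality, Clifford index, canonical model, scrolls}

\begin{abstract}
Let $C$ be an integral projective curve, with gonality and Clifford index computed by torsion free sheaves of rank one. We prove that $\gon(C)$ equals $\Cliff(C)+2$ or $\Cliff(C)+3$. The second case occurs exactly when the Clifford dimension is at least $2$, and then $C$ has infinitely many pencils of minimal degree. There is no restriction on the singularities or on the characteristic. This extends the theorem of Coppens and Martens from smooth curves to all integral curves, and answers a question of Feital, Galdino, Martins and Souza. We close with applications to scrolls containing the canonical model and to numerical semigroups.
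\end{abstract}

\maketitle

\section*{Introduction}

M. Coppens and G. Martens \cite{CM} proved that the two classical measures of how special a smooth complex curve is, its gonality and its Clifford index, determine each other up to one unit:
\begin{equation}\label{eqcm}
\Cliff(C)+2\ \leq\ \gon(C)\ \leq\ \Cliff(C)+3 .
\end{equation}
The substance lies in the second inequality. It says that a linear series of any dimension which comes close to Clifford's bound forces the existence of a pencil of small degree. Equality holds for smooth plane curves and for the exceptional curves of Eisenbud, Lange, Martens and Schreyer \cite{ELMS}.

On a singular curve, linear series are carried by torsion free sheaves of rank $1$, as in \cite{Cp,RS}. In this setting Clifford's theorem and its equality cases were obtained in \cite[App.]{EKS} and \cite{KM}. Lara, Souza and Martins \cite{LSM} showed that the canonical model of any $d$-gonal integral curve lies on a $(d-1)$-fold scroll, and proved the converse for rational monomial curves. The Clifford index of such curves was studied by Contiero, Feital and Martins \cite{CFM}, and the Clifford dimension by Feital, Galdino, Martins and Souza \cite{FGMS}. The latter authors observed that $\gon(C)=\Cliff(C)+2$ in Clifford dimension $1$, and computed both invariants for unicuspidal monomial plane curves. They asked \cite[Introduction, Question (1)]{FGMS} whether Clifford dimension at least $2$ is equivalent to $\gon(C)=\Cliff(C)+3$ for every integral curve, and expected this to be so when the Clifford index is computed by an invertible sheaf.

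We answer the question affirmatively in Theorem \ref{thmmain}. Thus \emph{the inequalities \eqref{eqcm} hold for every integral projective curve whose Clifford index is defined}, Gorenstein or not, in any characteristic.

The result is not a formal consequence of the smooth case. Normalizing changes both invariants. Smoothing may be impossible \cite{Mu4}, and when possible it may raise the Clifford index. The proof in \cite{CM} finds a $(2r-3)$-secant $(r-2)$-plane to a curve in $\pp^r$ by means of enumerative formulae on symmetric products (see also \cite{Ba}). For a singular curve these are replaced by Quot schemes, which can be reducible and of excess dimension.

Our argument divides the singularities of a sheaf into large and small ones. In Section 2 we study complete families of pencils on the normalization, and prove an extension theorem of Lefschetz type, Theorem \ref{thmext}. In Section 3 we deduce that, whatever the singularities are, one can impose on a pencil all but one of the base points required by \eqref{eqcm}. At a large singularity the missing base point comes for free, because two sections cannot generate a module which needs three generators. In Section 4 we show that a sheaf with only small singularities can be smoothed after a partial normalization, so that the enumerative method of \cite{CM} becomes available. Section 5 joins the two cases. It also shows that if the canonical model lies on the rank one locus of a $1$-generic $a\times b$ matrix, then it lies on a scroll of dimension at most $g+3-a-b$.

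\section{Preliminaries}

We work over an algebraically closed field $k$. Varieties are integral, and a \emph{curve} is a projective variety of dimension one. Throughout, $C$ is a curve of arithmetic genus $g$, with function field $K$, dualizing sheaf $\omega$ and normalization $\pi:X\to C$. We write $X_n$ for the variety of effective divisors of degree $n$ on $X$. A \emph{sheaf on $C$} means a coherent torsion free sheaf of rank $1$, which we regard as a subsheaf of $K$. The minimal number of generators of a module $M$ over a local ring is denoted by $\mu(M)$.

\subsection{Gonality and Clifford Index}

Set $\deg\ff:=\chi(\ff)-\chi(\oo)$. The \emph{gonality} $\gon(C)$ is the least degree of a sheaf with $h^0\geq2$. A sheaf $\ff$ \emph{contributes} if $h^0(\ff)\geq 2$ and $h^1(\ff)\geq2$, and its Clifford index is
$$
\Cliff(\ff):=\deg\ff-2(h^0(\ff)-1)=g+1-h^0(\ff)-h^1(\ff).
$$
If some sheaf contributes, the \emph{Clifford index} $\Cliff(C)$ is the minimum of $\Cliff(\ff)$ over contributing sheaves. The \emph{Clifford dimension} is the least value of $h^0(\ff)-1$ among those attaining the minimum. A sheaf which realizes both invariants will be called \emph{minimal}. Since $\ff\mapsto\mathcal{H}om(\ff,\omega)$ interchanges $h^0$ and $h^1$, a minimal sheaf satisfies $h^1\geq h^0$.

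\subsection{Sidon Spaces}

A finite-dimensional subspace $U\subset K$ is \emph{Sidon} if $\dim(U\cap xU)\leq 1$ for all $x\in K\setminus k$. The next lemma is the counterpart of the fact that exceptional smooth curves lie on no quadric of rank at most $4$ \cite{ELMS}. The proof is Hamidoune's intersection argument for atoms, in the linear form of Bachoc, Serra and Z\'emor \cite{BSZ}.

\begin{lema}\label{lemsidon}
If $\ff$ is minimal, then $H^0(\ff)$ is Sidon.
\end{lema}

\begin{proof}
Let $U:=H^0(\ff)$ and $V:=\Hom(\ff,\omega)$, subspaces of $K$ of dimensions $u\leq v$. Take $x\in K\setminus k$, and set $a:=\dim(U\cap xU)$ and $b:=\dim(V\cap x^{-1}V)$. Then $a<u$, as $x$ is transcendental over $k$. Suppose $a\geq2$. The sheaf $\ff\cap x\ff$ has $h^0=a$ and $h^1\geq 2v-b\geq 2$. By minimality $a+2v-b<u+v$, that is, $b>a+v-u\geq 2$. Therefore $\ff+x\ff$, which has $h^0\geq 2u-a$ and $h^1=b$, contributes too. This gives $2u-a+b\leq u+v$, that is, $b\leq a+v-u$, a contradiction.
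\end{proof}

\subsection{The Colength of a Pencil}

Let $U\subset H^0(\ff)$ be a subspace, and let $G(2,U)$ be the Grassmannian of its two-dimensional subspaces, or \emph{pencils}. The \emph{colength} of a pencil $W$ is
$$
\ell(W):=\operatorname{length}(\ff/\oo\langle W\rangle)=\deg\ff-\deg\oo\langle W\rangle,
$$
where $\oo\langle W\rangle$ is the subsheaf generated by $W$. This is an upper semicontinuous function on $G(2,U)$. Its generic value on a subvariety $B$ is denoted by $\ell(B)$. If $\ff$ is minimal and $h^0(\ff)=r+1$, then $\deg \ff=\Cliff(C)+2r$. So our task is to find a pencil of colength $2r-3$.

\section{Families of Pencils on the Normalization}

In this section we deal only with the smooth curve $X$. A \emph{family of pencils} of degree $n$ over a projective variety $B$ consists of a line bundle $\cM$ on $B\times X$ of degree $n$ on the fibers, a vector bundle $\cA$ of rank $2$ on $B$, and a map $\mathrm{pr}_B^*\cA\to\cM$ which embeds each $\cA_b$ in $H^0(\cM_b)$. The divisors of the nonzero sections in $\cA_b$ are the \emph{members} of the pencil $b$. The pairs $(b,\Delta)$, with $\Delta$ a member of $b$, form a $\pp^1$-bundle $\pp(\cA)$ over $B$.

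For a finite set $\Gamma\subset X$ and $z\geq0$, let $\cD(\Gamma,z)\subset X_n$ be the closed set of divisors having at most $z$ points outside $\Gamma$, counted with multiplicity.

\begin{defi}
A family of pencils is \emph{Sidon} if only finitely many of its pencils have any given moving part. It is \emph{$z$-anchored} if there is a finite set $\Gamma$ such that every pencil has a member in $\cD(\Gamma,z)$.
\end{defi}

It suffices to check the last condition on a general pencil. As $B$ is irreducible, it holds if and only if there is an effective divisor $D$ of degree at least $n-z$ such that every pencil has a member containing $D$. We will use three simple remarks.

\begin{itemize}
\item[(a)] A Sidon family stays Sidon after a finite base change, or after subtracting a family of divisors contained in the base divisors. If $B$ is normal, the base divisor of the generic pencil extends to a morphism $B\to X_e$, because the closure of its graph is finite and birational over $B$. Subtracting it gives the \emph{residual family}, whose general pencil is base point free.
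\item[(b)] Let $Z\subset B\times X$ be the zero scheme of $\mathrm{pr}_B^*\cA\to\cM$. It is finite over $B$ and locally defined by two equations. So if the general pencil is base point free, all components of $Z$ have dimension $\dim B-1$. Those which dominate $X$ are called \emph{horizontal}, and their images in $B$ are the \emph{horizontal divisors}.
\item[(c)] Suppose all pencils of a Sidon family have a common member $\Delta$. After a twist, $\cM$ is the pullback of $\oo_X(\Delta)$, and $\cA$ contains the section $\sigma$ defining $\Delta$. The quotient $\cA/\oo_B\sigma$ is the pullback of $\oo(-1)$ by a finite morphism $B\to\pp(H^0(\oo_X(\Delta))/k\sigma)$. We write it as $\oo_B(-1)$. Its dual is ample.
\end{itemize}

\begin{lema}\label{lemcommon}
Consider a Sidon family over a normal variety $B$ of dimension at least $2$. If some point $p\in X$ is a base point of no pencil, then all the pencils have a common member.
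\end{lema}

\begin{proof}
Write $\cM_q:=\cM|_{B\times\{q\}}$ and $\Lambda:=\cM_p^{2}\otimes\det\cA^{-1}$. We first show that $\Lambda$ is ample. For $q\neq q'$, the determinant $d_{q,q'}$ of $\cA\to\cM_q\oplus\cM_{q'}$ is a section of a line bundle numerically equivalent to $\Lambda$. It vanishes at the pencils having a member through $q$ and $q'$. By the Nakai--Moishezon criterion and induction on the dimension, it suffices to show that on each subvariety $B'$ of positive dimension some $d_{q,q'}$ vanishes somewhere but not everywhere.

Suppose not. Take distinct members $\Delta_1,\Delta_2$ of one pencil of $B'$, and points $q_i\in\Delta_i$ which are not base points of it. Then $d_{q_1,q_2}$ has no zero on $B'$, and neither has $d_{q_i,q}$ for $q\notin\Delta_i$. So every pencil of $B'$ is spanned by a divisor supported on $\Delta_1$ and one supported on $\Delta_2$. There are finitely many such pencils, against the Sidon property.

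Now the class of the extension
$$
0\longrightarrow\det\cA\otimes\cM_p^{-1}\longrightarrow\cA\longrightarrow\cM_p\longrightarrow0
$$
lies in $H^1(B,\Lambda^{-1})$. In characteristic zero this group vanishes, since $B$ is normal of dimension at least $2$ and $\Lambda$ is ample \cite[Thm. 2]{Mu3}. In any characteristic $H^1(B,\Lambda^{-i})=0$ for $i\gg0$ \cite[III.7.8]{H}. So in positive characteristic the extension splits after base change by a power of Frobenius, which does not affect the statement. A splitting selects a member of each pencil which avoids $p$. This gives a morphism from $B$ to the affine variety $(X\setminus\{p\})_n$, and it must be constant.
\end{proof}

The next two lemmas bound dimensions. The first is in the spirit of the results on excess linear series in \cite{FHL}.

\begin{lema}\label{lemdeg}
A Sidon family of degree $n$ has dimension at most $n-1$.
\end{lema}

\begin{proof}
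We use induction on $n$. There is at most one pencil of degree $1$, so assume $n\geq2$ and $\dim B\geq2$. By (a) we may assume that $B$ is normal and the general pencil is base point free. If $Z$ were empty, Lemma \ref{lemcommon} would give a common member $\Delta$. Evaluation at a point of $\Delta$ would then be a nowhere vanishing section of the ample bundle $\oo_B(1)$ of (c), which is absurd. So $Z$ has a component, of dimension $\dim B-1$. Subtracting the marked base point gives a Sidon family of degree $n-1$ over it.
\end{proof}

\begin{lema}\label{lemtwo}
In a Sidon family, the pairs $(b,\Delta)\in\pp(\cA)$ such that both $\Delta$ and some other member of $b$ lie in $\cD(\Gamma,z)$ form a set of dimension at most $z$.
\end{lema}

\begin{proof}
Consider the closed set of triples $(b,\Delta_1,\Delta_2)$, where the $\Delta_i$ are members of $b$ lying in $\cD(\Gamma,z)$. Let $S$ be a component on which generically $\Delta_1\neq\Delta_2$. On $S$ we have $\Delta_i=D_i+N_i$, where $D_i$ is a fixed divisor supported on $\Gamma$, and $N_i$ has degree $z_i\leq z$ and is generically disjoint from $\Gamma$.

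If $D_2\leq D_1$, then $D_2$ lies in the base divisor of all these pencils. By Lemma \ref{lemdeg} they depend on at most $z_2-1$ parameters, so the pairs $(b,\Delta_1)$ depend on at most $z$.

Assume $D_2\not\leq D_1$. We prove the following claim, whose case $e=0$ finishes the proof. \emph{Let $S\subset B\times X_e\times X_{z_1}\times X_{z_2}$ be a closed subvariety of quadruples $(b,E,N_1,N_2)$ such that both $E+D_i+N_i$ are members of $b$, and $N_1$ is generically disjoint from $\Gamma$. Then $\dim S\leq\max(z_1,z_2)$.}

We use induction on $z_1$. Let $S_0$ be a general fiber of the map $N_1$. The two members are distinct at every point of $S_0$, because $D_2\not\leq D_1+N_1$. So on $S_0$ the divisor $E$ consists of base points, and $N_2$ determines the moving part of the pencil. Hence $N_2:S_0\to X_{z_2}$ is finite. The claim follows if $z_1=0$ or $\dim S_0=0$. Otherwise $N_2$ moves on the complete set $S_0$, so it meets $N_1$ somewhere. Therefore the locus $\{(s,p)\in S\times X\,|\,p\in N_1\cap N_2\}$ has a component $S'$ which dominates the image of the map $N_1$, and $\dim S'\geq\dim S-1$. The induction hypothesis applies to the image of $S'$ under the finite map given by $(b,E+p,N_1-p,N_2-p)$.
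\end{proof}

We come to the main result of this section.

\begin{teo}\label{thmext}
Consider a Sidon family over a normal variety $B$ of dimension $m$, whose general pencil is base point free, and let $0\leq z\leq m-3$. If its restriction to every horizontal divisor is $z$-anchored, then the family is $z$-anchored.
\end{teo}

\begin{proof}
If there are no horizontal divisors, apply Lemma \ref{lemcommon}. Otherwise call them $R_1,R_2,\ldots$, and note that $z\geq 1$. Choose a finite set $\Gamma$ which serves for all $R_i$ and contains the images of the non-horizontal components of $Z$. Set $\cD:=\cD(\Gamma,z)$.

\smallskip
\noindent\emph{Step 1: the candidate divisor.}
Call $(b,\Delta)\in\pp(\cA)$ \emph{bad} if $b$ has a base point outside $\Gamma$, and both $\Delta$ and another member of $b$ lie in $\cD$. Apply Lemma \ref{lemtwo}, with $z-1$, to each horizontal component of $Z$, after subtracting the marked base point. We get
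\begin{equation}\label{eqbad}
\dim\{\text{bad pairs}\}\leq z-1\leq m-4 .
\end{equation}
So a general pencil of $R_i$ has exactly one member in $\cD$. Let $S_i\subset\pp(\cA)$ be the closure of the set of these pairs. It is a variety of dimension $m-1$ which surjects onto $R_i$. Let $Y_i\subset\cD$ be its image in $X_n$. Choose a maximal $Y$ among the $Y_i$, and set $I:=\{i\,|\,Y_i=Y\}$.

The divisors of $Y$ have the form $D+N$, where $D$ is fixed and supported on $\Gamma$, and $N$ is disjoint from $\Gamma$ on a dense open set $Y^\circ\subset Y$. Set $\nu:=\deg N$, so that $1\leq\nu\leq z$ and $\dim Y\leq z$. For $i\in I$ let $S_i^\circ$ be the part of $S_i$ over $Y^\circ$. At each point of $S_i^\circ$ the divisor $N$ contains a base point of the pencil, since this closed condition holds generically.

We will show that every pencil has a member containing $D$. Let $\cE$ be the direct image on $B$ of $\cM|_{B\times D}$, let $\ev:\cA\to\cE$ be the evaluation, and set
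$$
s:=\wedge^2\ev\in H^0(B,\wedge^2\cE\otimes\det\cA^{-1}).
$$
We must prove that $s=0$. Suppose not. Then $s$ vanishes along $R_i$ to some finite order $a_i\geq1$, for each $i\in I$.

\smallskip
\noindent\emph{Step 2: a local resultant.}
Let $Q$ be the scheme of triples $(b,\Delta,N)$, where $(b,\Delta)\in\pp(\cA)$, and $N\leq\Delta$ is an effective divisor of degree $\nu$ disjoint from both $\Gamma$ and $\Delta-N$. Addition of disjoint divisors is \'etale, so $Q$ is \'etale over $\pp(\cA)$. Thus the projection $\rho:Q\to B$ is smooth, and $Q$ is normal. We regard $S_i^\circ$, for $i\in I$, as a subvariety of $Q$, by taking $N=\Delta-D$.

On $Q$ let $\cL\subset\cA$ be the tautological line subbundle, and let $\cN\subset Q\times X$ be the universal divisor $N$. The zero scheme of the induced map $\cA/\cL\to\cM|_{\cN}$ is the part of $Z\times_BQ$ lying in $\cN$, and this part is open and closed in $Z\times_BQ$. Let $w$ be the norm of that map from $\cN$ to $Q$. It is a section of
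$$
\mathrm{Nm}(\cM|_{\cN})\otimes(\cA/\cL)^{-\nu},
$$
and $\dv(w)$ is the direct image of the cycle of the zero scheme. Write $\sum e_iR_i$, with $e_i\geq1$, for the direct image in $B$ of the horizontal part of the cycle $[Z]$. As $N$ avoids $\Gamma$, we have
\begin{equation}\label{eqw}
\dv(w)\leq\rho^*\Big(\sum e_iR_i\Big).
\end{equation}
Equality holds near a general point of $S_i^\circ$, for $i\in I$. Indeed, there all points of the horizontal components over $b$ lie outside $\Gamma$, hence in $N$.

Fix $i\in I$ for which $a_i/e_i$ is minimal, and set
$$
a:=a_i,\qquad e:=e_i,\qquad \Psi:=s^{\otimes e}/w^{a}.
$$
At a general point of $R_i$ both $B$ and $R_i$ are smooth, and $s$ is the $a$-th power of a local equation of $R_i$ times a nonvanishing section. So the rational section $\Psi$ is regular and nonzero at the points of a dense open set $S'\subset S_i^\circ$.

\smallskip
\noindent\emph{Step 3: a complete surface.}
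Let $\Delta_0\in Y^\circ$ be general. By maximality of $Y$, it lies in no $Y_j$ with $j\notin I$. The fiber of $S_i^\circ$ over $\Delta_0$ is projective, and it has a component of dimension
$$
t=m-1-\dim Y\geq2
$$
which meets $S'$. By \eqref{eqbad}, the closure of the set of bad pairs meets this fiber in dimension at most $m-4-\dim Y=t-3$. Cutting with $t-2$ general hyperplanes, we find an integral projective surface $T\subset S_i^\circ$ over $\Delta_0$ which meets $S'$ and contains no bad pair.

We claim that $\Psi$ is regular near $T$. Let $(b,\Delta_0)\in T$. The pencil $b$ has a base point outside $\Gamma$, so $\Delta_0$ is its only member in $\cD$. If $b\in R_j$, then $\Delta_0\in Y_j$, because $S_j$ surjects onto $R_j$. So $j\in I$. By \eqref{eqw}, the order of $\Psi$ along any component of $\rho^{-1}(R_j)$ is then at least $ea_j-ae_j\geq0$. Since $Q$ is normal, the claim follows.

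\smallskip
\noindent\emph{Step 4: the contradiction.}
By (c), on $T$ we may take $\cL=\oo_T$ and $\cA/\cL=\oo_T(-1)$, with $\oo_T(1)$ ample, and $\cE=V\otimes\oo_T$ for a vector space $V$. Since $D\leq\Delta_0$, the evaluation factors through a map
$$
x:\oo_T(-1)\longrightarrow V\otimes\oo_T .
$$
It vanishes nowhere, for at a zero all members of the pencil would contain $D$, and so lie in $\cD$. The restriction $\Psi|_T$ is a nonzero section of $(\wedge^2V)^{\otimes e}\otimes\oo_T(e-a\nu)$.

Away from $\dv(w)$, the value of $\Psi$ has the form $u^{\otimes e}$, with $u\wedge\ev(\cA_b)=0$. This is a closed condition, so it holds on $T$ as well. Thus at each point of $T$ we have
$$
\Psi=(x\wedge y)^{\otimes e}\quad\text{for some } y\in V.
$$
Take a point of $T$ where $\Psi\neq0$, and a linear form $f$ on $V$ with $f(x)=0$ and $f(y)\neq0$ at that point. As $T$ is a surface, there is a curve $T_1\subset T$ through that point on which $f(x)$ vanishes identically. Contract each factor of $\Psi$ with $f$. On $T_1$ the result has values $(-f(y)x)^{\otimes e}$. It is therefore a nonzero section of the line subbundle
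$$
\oo_{T_1}(-e)\otimes\oo_{T_1}(e-a\nu)=\oo_{T_1}(-a\nu).
$$
This bundle has negative degree, a contradiction.
\end{proof}

\section{Pencils via Large Singularities}

We return to the curve $C$. Let $\ff$ be a sheaf on it, and let $U\subset H^0(\ff)$ be a Sidon space. Viewing $U$ as a space of sections of $L:=\pi^*\ff/\text{torsion}$, we get a family of pencils on $X$ over $G(2,U)$. If $W$ and $W'$ have the same moving part, then $W'=xW$ for some $x\in K$, and so $W'=W$. Hence this family is Sidon. By the residual family of a subvariety $B\subset G(2,U)$ we mean the one over its normalization $\widetilde B$.

Suppose $\Sigma\subset U$ is a subspace of dimension at least $2$, whose sections all vanish on a divisor of degree at least $\deg L-z$. Then Lemma \ref{lemdeg}, applied to $G(2,\Sigma)$, gives
\begin{equation}\label{eqsigma}
z\geq 2\dim\Sigma-3 .
\end{equation}

\begin{teo}\label{thmanch}
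Let $U\subset H^0(\ff)$ be Sidon, and assume $\ell(W)\leq n$ for all but finitely many pencils $W\subset U$. Let $B\subset G(2,U)$ be a closed subvariety of positive dimension with $\dim B+\ell(B)\geq n+3$. Then the residual family of $B$ is $(n-\ell(B))$-anchored.
\end{teo}

\begin{proof}
Set $z:=n-\ell(B)$, so that $0\leq z\leq\dim B-3$. We use induction on $\dim B$. By Theorem \ref{thmext}, it suffices to show that the residual family is $z$-anchored over each horizontal divisor $R\subset\widetilde B$. Let $B_1\subset B$ be the image of $R$, and let $b\in R$ be general, with image $W\in B_1$. Let $j\geq 1$ be the number of base points of the residual pencil $b$ which lie over the smooth locus of $C$, counted with multiplicity. We claim that
\begin{equation}\label{eqadd}
\ell(B_1)\geq\ell(B)+j .
\end{equation}

Take a germ of a smooth curve mapping to $\widetilde B$, with center $b$, whose generic pencil has colength $\ell(B)$ and no residual base points. Let $\cG\subset\ff$ be the flat limit of the subsheaves generated by these pencils. It has colength $\ell(B)$ and contains $\oo\langle W\rangle$. Over the smooth locus of $C$ it equals $\ff(-E_b)$, where $E_b$ is the divisor subtracted in (a). So $\cG/\oo\langle W\rangle$ has length at least $j$, which proves \eqref{eqadd}.

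It follows that the induction hypothesis applies to $B_1$. So there is a finite set $\Gamma$, which we may assume contains the points over $\mathrm{Sing}(C)$, such that the moving part of $W$ has a member with at most $n-\ell(B_1)\leq z-j$ points outside $\Gamma$. Adding the base divisor of the residual pencil $b$, we get a member of it with at most $z$ points outside $\Gamma$.
\end{proof}

\begin{coro}\label{corgrass}
Let $U\subset H^0(\ff)$ be a Sidon space of dimension $s+1\geq3$, all of whose pencils have colength at least $\ell_0$. Then infinitely many of them have colength at least $\ell_0+2s-4$.
\end{coro}

\begin{proof}
If not, Theorem \ref{thmanch} applies to $B=G(2,U)$ with $n=\ell_0+2s-5$. The base divisor of a general pencil is that of $U$. So there is a subspace $\Sigma$ as in \eqref{eqsigma}, with $z\leq 2s-5$, which meets every pencil. Then $\dim\Sigma\geq s$, contradicting \eqref{eqsigma}.
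\end{proof}

With $\ell_0=0$ this already yields $\gon(C)\leq\Cliff(C)+4$. The following conditions supply the remaining unit.

\begin{defi}
The sheaf $\ff$ is \emph{large} at $P\in C$ if one of the following holds:
\begin{itemize}
\item[(i)] $\ff_P$ has a submodule $M$ of colength $j\in\{0,1,2\}$ with $\mu(M)\geq j+3$;
\item[(ii)] $\mu(\ff_P)=2$, and $\mu(M)\geq3$ for every submodule $M$ of colength $1$.
\end{itemize}
Otherwise $\ff$ is \emph{small} at $P$.
\end{defi}

\begin{teo}\label{thmlarge}
Let $U\subset H^0(\ff)$ be a Sidon space of dimension $r+1\geq4$, and assume $\ff$ is large at some point $P$. Then either some pencil in $U$ has colength at least $2r-2$, or infinitely many have colength $2r-3$.
\end{teo}

\begin{proof}
Assume all colengths are at most $2r-3$. In case (i), choose $U'\subset U\cap M$ of dimension $r+1-j\geq2$. A pencil in $U'$ has colength at least $j+\mu(M)-2\geq2j+1$. Hence $r-j\geq2$, and Corollary \ref{corgrass} gives infinitely many pencils of colength at least $2j+1+2(r-j)-4=2r-3$.

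In case (ii), choose $U'\subset U\cap\mm_P\ff_P$ of dimension $r-1$. Let $B$ be the Schubert divisor of pencils meeting $U'$, which has dimension $2r-3$. Each of them lies in a submodule of $\ff_P$ of colength $1$, so $\ell(B)\geq2$. A general one has the same base divisor as $U$. If the conclusion fails, Theorem \ref{thmanch} applies with $n=2r-4$. It gives a subspace $\Sigma$ as in \eqref{eqsigma}, with $z\leq2r-6$, which meets every pencil of $B$. Either $U'\subset\Sigma$, or there is $\sigma\in U'\setminus\Sigma$, and then $\Sigma+k\sigma=U$. In both cases $\dim\Sigma\geq r-1$, contradicting \eqref{eqsigma}.
\end{proof}

\section{Pencils via Smoothing}

Now we consider sheaves which are small everywhere. By a \emph{generization} of $(C,\ff)$ we mean the geometric generic fiber of a flat projective deformation of this pair over $k[[t]]$. It is again a curve with a sheaf, with the same genus and Euler characteristic.

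There are no local-to-global obstructions to deforming such a pair (cf.\ \cite[Sec. A]{FGS}). We recall the argument in the form we need. Cover $C$ by affine open sets so that each singular point lies in only one of them, and suppose the pair is deformed over $k[t]$ on each of these sets. Modulo the powers of $t$, each deformation can be trivialized, compatibly, on the complement of the singular points, which is smooth and affine. So the deformations glue to a formal one, and this is algebraizable by Grothendieck's existence theorem. Suppose that on the generic fibers of the local deformations the sheaf is invertible, or the embedding dimension is at most a given number. Then the same holds for the generization, since these conditions say that a Fitting ideal of the sheaf, or of the relative differentials, contains a power of $t$.

The local problem is solved by a Hilbert--Burch resolution on a threefold which contracts a line. The use of two consecutive twists of $\oo$ in it is modeled on \cite{VdB}.

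\begin{lema}\label{lemlocal}
Assume $\ff$ is small at $P$ and $\mu(\ff_P)=2$. Then there are an affine neighborhood $C_0$ of $P$ and a partial normalization $C_0^+\to C_0$ over which $\ff$ is a module, such that $(C_0^+,\ff)$ has a flat deformation over $k[t]$ whose generic fiber has embedding dimension at most $3$ and carries an invertible sheaf.
\end{lema}

\begin{proof}
Write $\oo$, $\mm$, $F$ for $\oo_P$, $\mm_P$, $\ff_P$. By hypothesis $\mu(\mm F)\leq4$, all submodules of colength $1$ need at most $3$ generators, and one of them, say $M$, needs at most $2$. Choose generators $\sigma,\tau$ of $F$ with $M=\oo\sigma+\mm\tau$.

\smallskip
\noindent\emph{Step 1: $\mu(\mm)\leq4$.}
Let $J:=\{a\in\oo\,|\,a\tau\in\oo\sigma\}$, so $J\tau\subset\mm\sigma$. As $\sigma$ is a minimal generator of $M$, the module $M/\oo\sigma\cong\mm F/\mm\sigma\cong\mm/J$ is cyclic. If $J=\mm$, then $\mm F=\mm\sigma$ and we are done. Otherwise $\mm=\oo u+J$ for some $u$, and $\oo/J$ is a principal ideal ring. The map $\sigma:\mm/\mm^2\to\mm F/\mm^2F$ has a one-dimensional cokernel. Its kernel embeds in $\mm^2F/\mm^2\sigma$, which is an $\oo/J$-module generated by $u^2\tau$. So the kernel has dimension at most $1$, and $\mu(\mm)\leq\mu(\mm F)\leq4$.

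\smallskip
\noindent\emph{Step 2: the threefold.}
Embed a neighborhood $C_0$ of $P$ in a smooth affine fourfold $\Spec R$, which we shrink around $P$ whenever needed. We may assume that $C_0\setminus\{P\}$ is smooth and that $\sigma,\tau$ generate $\ff$ on $C_0$. Let $\nn\subset R$ be the ideal of $P$, and let $\mathcal R\subset \nn R^2$ be the module of relations $a\sigma+b\tau=0$. The submodules of colength $1$ of $F$ are indexed by the points $\xi=(\xi_0:\xi_1)\in\pp^1$. Each is the quotient by $\mathcal R$ of a submodule of $R^2$ isomorphic to $R\oplus\nn$, and its number of generators is $5$ minus the rank of
$$
\mathcal R\longrightarrow\nn/\nn^2,\qquad(a,b)\longmapsto a\xi_0+b\xi_1 .
$$
So this rank is always at least $2$, and is at least $3$ for all but finitely many $\xi$. Hence two general relations $(a_1,b_1)$, $(a_2,b_2)$ have independent images for every $\xi$. Their four entries have finitely many common zeros, since $\mathcal R$ spans $k^2$ at points outside $C_0$, and spans a line at points of $C_0\setminus\{P\}$. We may assume $P$ is the only one. Set
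$$
\cT:=\{a_1\xi_0+b_1\xi_1=a_2\xi_0+b_2\xi_1=0\}\subset\Spec R\times\pp^1,\qquad E:=\{P\}\times\pp^1 .
$$
After shrinking, $\cT$ is smooth of dimension $3$, and $\omega_{\cT}$ is trivial by adjunction. The map $\cT\to\Spec R$ has fiber $E$ over $P$ and is finite elsewhere. So on coherent sheaves on $\cT$ the functor $H^1$ is right exact, and $H^1(\cG)=0$ if and only if $H^1(\cG|_E)=0$.

\smallskip
\noindent\emph{Step 3: a subscheme of codimension two.}
Let $Y\subset\Spec R\times\pp^1$ be defined by all quadratic forms $f(\xi_0,\xi_1)$ over $R$ such that $f(\sigma,\tau)=0$ in $K$. These include the multiples of the linear relations. So $Y\subset\cT$, and $Y\setminus E\cong C_0\setminus\{P\}$. Let $\cI$ be the ideal sheaf of $Y$ in $\cT$. As $Y$ is cut out by quadratic forms, the maps $\mathrm{Sym}^jR^2\to H^0(\oo_Y(j))$ are surjective for $j\geq1$. Thus $H^0(\oo_Y(2))$ is the submodule of $K$ generated by $\sigma^2,\sigma\tau,\tau^2$. It follows that
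\begin{equation}\label{eqtors}
\text{for $j\leq2$, no nonzero section of $\oo_Y(j)$ is supported on $E$.}
\end{equation}
Therefore $Y$ is Cohen--Macaulay of pure dimension $1$, the ring $H^0(\oo_Y)$ defines a partial normalization $C_0^+$ of $C_0$, and $H^0(\oo_Y(1))=\ff(C_0)$.

Choose a resolution
$$
0\longrightarrow\cK\stackrel{\varphi}{\longrightarrow}\cG:=\oo_{\cT}(-2)^{\beta}\oplus\oo_{\cT}(-1)^{\beta'}\longrightarrow\cI\longrightarrow0
$$
such that $H^0(\cG(1))\to H^0(\cI(1))$ is surjective. Then $\cK$ is locally free and $H^1(\cK(1))=0$.

We also have $H^1(\omega_Y(-2))=0$. Otherwise Serre duality on $E$ would give a nonzero map $\omega_Y(-2)\to\omega_E$. The functor $\mathcal{E}xt^2(-,\omega_{\cT})$ is a duality on Cohen--Macaulay sheaves of codimension $2$, so we would get a nonzero map $\oo_E\to\oo_Y(2)$, against \eqref{eqtors}. The exact sequence $\cG^\vee\to\cK^\vee\to\omega_Y\to0$ now yields $H^1(\cK^\vee(-2))=0$.

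These two vanishings show that $\cK|_E=\oo_E(-2)^\alpha\oplus\oo_E(-1)^{\alpha'}$. Comparing ranks and determinants, we find $\beta=\alpha-1$ and $\beta'=\alpha'+2$. Since $\oo_E(-2)$ is a subbundle of $\oo_E(-1)^2$, there is a map $\cK|_E\to\cG|_E$ which is injective on every fiber. It lifts to a map $\psi:\cK\to\cG$. Indeed, $\mathcal H:=\mathcal{H}om(\cK,\cG)$ has summands of degree at least $-1$ on $E$, so $H^1(\mathcal H)=0$. Then $H^1(\nn\mathcal H)=0$ too, as $\nn\mathcal H$ is a quotient of a sum of copies of $\mathcal H$.

\smallskip
\noindent\emph{Step 4: the deformation.}
Let $\cY\subset\cT\times\mathbb A^1$ be defined by the maximal minors of $\varphi+t\psi$. By the Hilbert--Burch theorem its fiber at $t=0$ is $Y$. So, over an affine neighborhood of $(P,0)$ in $\Spec R\times\mathbb A^1$, it is Cohen--Macaulay of codimension $2$ and flat over $k[t]$. We have $H^1(\oo_{\cY}(j))=0$ for $j\geq0$. Hence $H^0(\oo_{\cY})$ and $H^0(\oo_{\cY}(1))$ form a flat deformation of $(C_0^+,\ff)$. For general $t$ the map $\varphi+t\psi$ is injective on all fibers over $E$, because $\psi$ is. Then $\cY_t$ misses $E$, so it is affine. Thus the generic fiber of our deformation is that of $\cY$ itself, which lies in a smooth threefold and carries the invertible sheaf $\oo(1)$.
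\end{proof}

\begin{lema}\label{lemsmooth}
Assume $\ff$ is small everywhere. Then $\ff$ is a module over a partial normalization $C^+$ of $C$, such that two successive generizations of $(C^+,\ff)$ lead to a smooth curve with a line bundle. The same $C^+$ serves for $\ff(-p)$, for every smooth point $p$.
\end{lema}

\begin{proof}
Where $\mu(\ff_P)=1$, smallness means that the embedding dimension is at most $3$. Take the trivial deformation there, and the one of Lemma \ref{lemlocal} where $\mu(\ff_P)=2$. We get a generization with an invertible sheaf and embedding dimension at most $3$ everywhere.

Such singularities are smoothable \cite{Sch}. In fact, locally the curve is defined in a smooth affine threefold by the maximal minors of a Hilbert--Burch matrix $\varphi$. Let $\psi$ be a general matrix of polynomials of degree at most $1$ in the affine coordinates. These matrices realize all $1$-jets at each point. So, for general $t$, the map $\varphi+t\psi$ is transverse to the locus of corank $1$ and misses the locus of corank $2$, which has codimension $6$. Gluing these local smoothings gives the second generization. The last assertion holds because $C^+$ depends only on the stalks of $\ff$ at the singular points.
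\end{proof}

The sections of $\ff$ need not deform along with it. However, we only need certain Chern numbers. For integers $\gamma\geq0$ and $\nu$, set
$$
H(\gamma,\nu):=\frac{(1-w_1w_2)^\gamma}{(1-w_1)^\nu(1-w_2)^\nu},
$$
and let $H_e(\gamma,\nu)$ be its homogeneous part of degree $e$.

\begin{lema}\label{lemclass}
Assume $\ff$ is small everywhere, and let $\gamma$ be the genus of $C^+$. Let $U\subset H^0(\ff)$, and let $w_1,w_2$ be the Chern roots of the dual of the tautological bundle $\cW$ on $G:=G(2,U)$. Then, for $e\geq0$, the class $H_e(\gamma,\chi(\ff)+\gamma-e)$ is represented by a cycle supported on $\{W\,|\,\ell(W)\geq e\}$.
\end{lema}

\begin{proof}
Let $\ff^{[e]}$ be the tautological bundle of rank $e$ on the scheme $\Quot^e(\ff)$ of quotients of length $e$. For an $e$-dimensional cycle $\zeta$ on this scheme, consider
\begin{equation}\label{eqclass}
\mathrm{pr}_{G*}\big(c_{2e}(\cW^\vee\boxtimes\ff^{[e]})\cap[G\times\zeta]\big).
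\end{equation}
The natural section of $\cW^\vee\boxtimes\ff^{[e]}$ vanishes only over pencils of colength at least $e$, so \eqref{eqclass} is supported on that locus. On the other hand, \eqref{eqclass} involves $U$ only as an abstract vector space. It is compatible with specialization of cycles \cite[Sec. 20.3]{F} in the relative Quot scheme of a deformation, after a finite extension of $k[[t]]$ if needed. Also, the Quot scheme over $C^+$ is a closed subscheme of the one over $C$. By Lemma \ref{lemsmooth}, it is then enough to compute \eqref{eqclass} for a line bundle on a smooth curve of genus $\gamma$, with $\zeta$ the whole symmetric product.

This is classical \cite[Ch. VIII]{ACGH}, and the numbers are the same in all characteristics, since the curve and the line bundle lift to characteristic zero. With $\nu=\chi(\ff)+\gamma-e$ and the usual classes $x$ and $\theta$, one has
$$
c(\ff^{[e]})=(1-x)^{\gamma-\nu}\exp\frac{\theta}{1-x},\qquad x^{e-i}\theta^i=i!\binom{\gamma}{i}.
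$$
So \eqref{eqclass} is the coefficient of $x^e$ in
$$
(w_1w_2)^e\Big(\big(1-\tfrac{x}{w_1}\big)\big(1-\tfrac{x}{w_2}\big)\Big)^{\gamma-\nu}\Big(1+\frac{x}{w_1-x}+\frac{x}{w_2-x}\Big)^{\gamma}.
$$
The last parenthesis equals $(w_1w_2-x^2)/((w_1-x)(w_2-x))$. Replacing $x$ by $w_1w_2x$, we see that the coefficient is $H_e(\gamma,\nu)$.
\end{proof}

As in \cite{CM}, it remains to show that the relevant secant numbers cannot all vanish.

\begin{teo}\label{thmsmall}
Assume $\ff$ is small everywhere, $h^0(\ff)=r+1\geq3$ and $h^1(\ff)\geq2$. Then infinitely many pencils in $H^0(\ff)$ have colength at least $2r-3$.
\end{teo}

\begin{proof}
Expand $H(\gamma,\nu)$ in Schur polynomials in $w_1,w_2$. Let $a_j$ and $b_j$ be the coefficients of $s_{(j,j)}$ and $s_{(j+1,j)}$, taken to be zero for $j<0$. Then $a_0=1$, and
\begin{align}
2(j+1)\,a_{j+1}&=(\nu-3)\,b_j+2(j+\nu-\gamma)\,a_j,\label{eqrec1}\\
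(j+2)\,b_j&=2\nu\, a_j+(j+\nu-\gamma-2)\,b_{j-1}.\label{eqrec2}
\end{align}
Indeed, for $\gamma=0$ the Cauchy and hook-content formulae give $(j+2)b_j=2(j+\nu)a_j$ and $2(j+1)a_{j+1}=(j+\nu-1)b_j$, which imply both relations. Passing from $\gamma$ to $\gamma+1$ replaces $a_j$ by $a_j-a_{j-1}$ and $b_j$ by $b_j-b_{j-1}$. Subtracting from each relation the same one at $j-1$ gives the relation for $\gamma+1$.

Take $\gamma$ as in Lemma \ref{lemclass} and $\nu:=\chi(\ff)+\gamma-(2r-3)$. As $\chi(\ff)\leq r-1$, we have $\nu-\gamma\leq2-r$. Suppose $a_j=b_j=0$ for some $j$ with $1\leq j\leq r-2$. Then \eqref{eqrec2} gives $b_{j-1}=0$, and \eqref{eqrec1} at $j-1$ gives $a_{j-1}=0$, since the coefficients $j+\nu-\gamma-2$ and $j-1+\nu-\gamma$ are negative. Repeating this, we reach $a_0=0$, which is false. So $a_{r-2}$ and $b_{r-2}$ are not both zero.

On $G(2,H^0(\ff))$ the class $H_{2r-3}(\gamma,\nu)$ is $b_{r-2}$ times the class of a line. If $b_{r-2}\neq0$, we conclude by Lemma \ref{lemclass}. If $a_{r-2}\neq0$, let $p$ be any smooth point, and choose $U'\subset H^0(\ff(-p))$ of dimension $r$. Apply Lemma \ref{lemclass} to $\ff(-p)$ and $e=2r-4$. The class is $H_{2r-4}(\gamma,\nu)$, which has degree $a_{r-2}$ on $G(2,U')$. So some pencil vanishes at $p$ and has colength at least $2r-3$ in $\ff$. Varying $p$, we get infinitely many.
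\end{proof}

\section{The Gonality of Integral Curves}

We can now prove the result announced in the Introduction. Item (I) is the easy one, and is already in \cite[Sec. 3]{FGMS}.

\begin{teo}\label{thmmain}
Let $C$ be an integral projective curve over an algebraically closed field, carrying a torsion free sheaf of rank $1$ with $h^0\geq2$ and $h^1\geq2$. Let $c$ be its Clifford index and $r$ its Clifford dimension.
\begin{itemize}
\item[(I)] If $r=1$, then $\gon(C)=c+2$.
\item[(II)] If $r\geq2$, then $\gon(C)=c+3$, and infinitely many pairwise non-isomorphic sheaves compute the gonality.
\item[(III)] If $r\geq 2$ and $\ff$ is a minimal sheaf, then $\mu(\ff_P)\leq3$ at every point $P$, and $C$ has embedding dimension at most $4$ wherever $\ff$ is invertible.
\end{itemize}
In particular, every sheaf $\cG$ with $h^0(\cG)\geq2$ and $h^1(\cG)\geq2$ satisfies
$$
\deg\cG\ \geq\ 2\,(h^0(\cG)-1)+\gon(C)-3 .
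$$
\end{teo}

\begin{proof}
Let $\ff$ be minimal and $U:=H^0(\ff)$. Then $\deg\ff=c+2r$, and $h^1(\ff)\geq r+1$ gives $g\geq c+2r+1$. By Riemann--Roch, a sheaf $\cG$ with $h^0(\cG)\geq2$ and $\deg\cG\leq g-1$ contributes, and so
\begin{equation}\label{eqlow}
\deg\cG\geq c+2(h^0(\cG)-1).
\end{equation}
If $r=1$, then $\ff$ has degree $c+2\leq g-1$, and (I) follows.

Let $r\geq2$, so $c+3\leq g-1$. By \eqref{eqlow}, a sheaf with $h^0\geq2$ and degree at most $c+3$ has $h^0=2$ and degree at least $c+2$. Degree $c+2$ would mean $r=1$. So $\gon(C)\geq c+3$, and every pencil in $U$ has colength at most $2r-3$.

We claim that infinitely many have colength $2r-3$. If $r=2$, take the pencils vanishing at a variable smooth point. If $r\geq3$, recall that $U$ is Sidon by Lemma \ref{lemsidon}. Then apply Theorem \ref{thmlarge} if $\ff$ is large somewhere, and Theorem \ref{thmsmall} if not. For each such pencil $W$, the sheaf $\oo\langle W\rangle$ has degree $c+3$, and its space of sections is $W$. An isomorphism between two of these sheaves gives $W'=xW$, hence $W'=W$. This proves (II).

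If $\mu(\ff_P)\geq4$, all pencils in $U$ have colength at least $2$, and Corollary \ref{corgrass} gives one of colength at least $2r-2$, which is impossible. Suppose now that $\ff_P$ is free and $\mu(\mm_P)\geq5$. Choose $U'\subset U\cap\mm_P\ff_P$ of dimension $r$. Its pencils have colength at least $4$. So one of them has colength at least $2r-2$, trivially if $r=2$ and by Corollary \ref{corgrass} if $r\geq3$. This is again impossible, and (III) follows.
\end{proof}

Both values of the gonality occur, and already among smooth curves every Clifford dimension does \cite{ELMS}. By (II), any integral curve with finitely many pencils of minimal degree has Clifford index $\gon(C)-2$, whenever the index is defined.

Recall that the \emph{canonical model} $C'\subset\pp^{g-1}$ is the image of $X$ under the map given by $H^0(\omega)$ (see \cite{KM}). A matrix of linear forms is \emph{$1$-generic} if no invertible row and column operations over $k$ produce a zero entry. Rational normal scrolls are the rank one loci of such matrices with two rows. Our theorem shows that larger matrices always lead back to scrolls.

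\begin{coro}\label{corscroll}
Let $C$ be an integral projective curve of genus $g$. Suppose $C'$ lies on the rank one locus of a $1$-generic $a\times b$ matrix of linear forms, with $a,b\geq2$. Then $\gon(C)\leq g+4-a-b$, and $C'$ lies on a rational normal scroll of dimension at most $g+3-a-b$. Moreover, the least dimension of a scroll containing $C'$ is $\Cliff(C)+1$ or $\Cliff(C)+2$.
\end{coro}

\begin{proof}
Viewed in $H^0(\omega)\subset K$, the entries have the form $u_iv_j$. By $1$-genericity the $u_i$ are linearly independent, and so are the $v_j$. The sheaf generated by the $u_i$ has $h^0\geq a$ and $h^1\geq b$. Hence $\Cliff(C)\leq g+1-a-b$, and Theorem \ref{thmmain} bounds the gonality. By \cite[Cor. 2.3]{LSM}, $C'$ lies on a scroll of dimension $\gon(C)-1\leq\Cliff(C)+2$. Conversely, a scroll of dimension $m\leq g-2$ is defined by a $1$-generic $2\times(g-m)$ matrix, so if it contains $C'$ then $\Cliff(C)\leq m-1$.
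\end{proof}

For monomial curves we obtain a purely combinatorial statement.

\begin{coro}
Let $\mathrm G$ be the set of gaps of a numerical semigroup. Let $A,B$ be sets of integers, each with at least two elements, such that $A+B\subset\mathrm G$. Then $\mathrm G$ is a union of at most $\#\mathrm G-\#A-\#B+3$ arithmetic progressions with the same common difference.
\end{coro}

\begin{proof}
Let $C$ be the rational monomial curve whose only singular point, $t=0$, has the given semigroup. Then $g=\#\mathrm G$, and $H^0(\omega)$ has basis $t^{-n-1}dt$, with $n\in\mathrm G$. Set $a:=\#A$ and $b:=\#B$. Corollary \ref{corscroll} applies to the matrix $(t^{-i-j-1}dt)_{i\in A,\,j\in B}$. It gives a sheaf $\cG$ of degree at most $g+4-a-b$ with independent sections $1,x$. After subtracting a constant, $x$ has order $d\neq0$ at $t=0$. By Riemann--Roch, $V:=\Hom(\cG,\omega)$ has dimension at least $a+b-3$, and both $V$ and $xV$ lie in $H^0(\omega)$. Taking orders at $t=0$, we find at least $a+b-3$ gaps $n$ such that $n-d$ is a gap. So $\mathrm G$ splits into at most $g-(a+b-3)$ progressions of difference $|d|$.
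\end{proof}

The bound is attained by the semigroup $\langle4,5\rangle$, whose set of gaps is $\{1,2,3,6,7,11\}=\{1,2,6\}+\{0,1,5\}$.

\end{document}
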